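\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper $2$-equivalence beyond semistability]{Proper $2$-equivalence and proper $3$-realizability beyond semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ardenas, Lasheras, Quintero and Roy showed that a properly $3$-realizable group which is $1$-ended and semistable at infinity lies in one of three proper $2$-equivalence classes. In this paper, we drop the first hypothesis and relax the second. If the fundamental pro-group at each end is semistable, pro-monomorphic or pro-finitely generated, then the group lies in one of exactly nine classes. When the $3$-manifold has only compact boundary components and the $1$-ended vertex groups are virtually of type $FP$, no condition at infinity is needed, unless one of them is virtually a counterexample to Wall's conjecture on $PD_3$-groups. Two of the ingredients do not involve $3$-manifolds. We classify the infinite ended groups of type $F_n$ up to proper $n$-equivalence in terms of their vertex groups, for all $n\geq 2$ and with no semistability assumption. We also remove the element of infinite order from the theorem of Geoghegan and Guilbault on groups with pro-monomorphic fundamental pro-group. Whether every properly $3$-realizable group lies in one of the nine classes remains open.
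\end{abstract}

\maketitle

\section{Introduction}

Finitely presented groups can be compared through the topology at infinity of their Cayley complexes, as well as through their large-scale geometry. The first point of view leads to the relation of proper $2$-equivalence, introduced by C\'ardenas, Lasheras, Quintero and Roy in \cite{CLQR1}. The classification theorems known for this relation \cite{CLQR1,CLQR2} assume semistability, a property which is not known to hold for all finitely presented groups (see \cite{Mi} for a survey). In this paper, we study how far one can go without it. We first fix some terminology, referring to \cite{Geo} for the basics.

By a \emph{complex} we mean a connected, finite-dimensional, locally finite CW-complex. A proper cellular map $f:Y\to Y'$ is a \emph{proper $n$-equivalence} if there is a proper cellular map $g:Y'\to Y$ such that the restrictions of $gf$ and $fg$ to the $(n-1)$-skeleta are properly homotopic to the inclusions. The homotopies can be taken cellular. We then write $Y\sim_n Y'$. Throughout, $n\geq 2$.

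The \emph{fundamental pro-group} of $Y$ at an end is the tower
\[
\pi_1(U_0)\longleftarrow \pi_1(U_1)\longleftarrow \pi_1(U_2)\longleftarrow\cdots
\]
given by a basis $U_0\supset U_1\supset\cdots$ of connected neighborhoods of that end, with base points on a proper ray. It is \emph{semistable}, \emph{pro-monomorphic} or \emph{pro-finitely generated} if it is pro-isomorphic to a tower of epimorphisms, of monomorphisms or of finitely generated groups, respectively. It is \emph{telescopic} if it is pro-isomorphic to a tower of free groups on nested finite bases, with the obvious projections. Proper $2$-equivalences preserve the fundamental group, the space of ends and the fundamental pro-groups.

An \emph{$n$-model} of a group $G$ of type $F_n$ is an $(n-1)$-connected complex of dimension at most $n$ which covers a finite complex with fundamental group $G$. Two such groups are \emph{proper $n$-equivalent}, $G\sim_n H$, if their $n$-models are. The choice of models is irrelevant, and quasi-isometric groups are proper $n$-equivalent \cite[\S 4]{CLQR1}. Two $1$-ended semistable groups are proper $2$-equivalent exactly when their fundamental pro-groups are pro-isomorphic \cite[Prop.~2.9]{CLQR1}. Finally, by \cite{Dun}, a finitely presented group splits as a finite graph of groups with finite edge groups and with vertex groups having at most one end. We call the $1$-ended vertex groups its \emph{factors}.

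A finitely presented group is \emph{properly $3$-realizable} (P3R) if it has a $2$-model with the proper homotopy type of a $3$-manifold. We will only use the following formally weaker condition.

\begin{definition}
A finitely presented group $G$ is \emph{weakly P3R} if its $2$-models are proper $2$-equivalent to a triangulated $3$-manifold $M$, possibly with boundary. We say that $M$ is \emph{associated} to $G$.
\end{definition}

The main theorem of \cite{CLQR1} (Theorem 5.1 there) states that a $1$-ended semistable P3R group is proper $2$-equivalent to exactly one of $\Z^3$, $\Z^2$ and $\F_2\times\Z$, where $\F_2$ is free of rank two. Funar, Lasheras and Repov\v{s} \cite{FLR} conjectured that every P3R group has telescopic fundamental pro-group at each end, and treated the quasi-simply filtered case by way of Tucker's theorem \cite{Tu}. They also pointed out that the work of Brin and Thickstun \cite{BT} describes the simply connected $3$-manifolds all of whose ends are semistable.

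Our main result, Theorem \ref{main}, extends \cite[Thm.~5.1]{CLQR1} to weakly P3R groups with any number of ends, and the answer is a list of nine classes. Each factor is asked to satisfy just one of four conditions. Two of them, semistability and pro-finite generation, correspond to the tameness criteria just mentioned. The other two are not tameness criteria: the Whitehead manifold has pro-monomorphic fundamental pro-group and no boundary, so in these cases the group action has to be used. The proof rests on three further results.

In \S\ref{finite} we show that a $1$-ended finitely presented group with pro-monomorphic fundamental pro-group is simply connected at infinity or virtually a surface group (Theorem \ref{mono}). Geoghegan and Guilbault \cite[Thm.~1.4]{GG}, building on Wright \cite{Wr}, proved this for groups having an element of infinite order. That restriction has become relevant with the recent announcement of an infinite finitely presented torsion group \cite{OAI}.

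In \S\ref{infinite} we show that two infinite ended groups of type $F_n$ are proper $n$-equivalent if and only if their factors give the same set of classes, once those which are $(n-1)$-connected at infinity are discarded (Theorem \ref{class}). A sufficient condition was given in \cite[Thms.~3.9 and 4.7]{CLQR1}, and necessity was proved in \cite{CLQR2} for $n=2$ and groups semistable at each end.

In \S\ref{p3r} we show that the factors of a weakly P3R group are weakly P3R, and we study those having an associated manifold without boundary planes. Such a factor, if virtually of type $FP$, is either simply connected at infinity or virtually a $PD_3$-group which is not a $3$-manifold group (Theorem \ref{closed}).

We do not prove the conjecture of \cite{FLR} in full. What is left of it is described in \S\ref{left}.

\section{The finite ended case. Pro-monomorphic groups}\label{finite}

Finite groups and $2$-ended groups are quasi-isometric to $1$ and to $\Z$ respectively, so only $1$-ended groups need attention. The aim of this section is the following.

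\begin{theorem}\label{mono}
Let $G$ be a $1$-ended finitely presented group with pro-monomorphic fundamental pro-group. Then either $G$ is simply connected at infinity and $G\sim_2\Z^3$, or $G$ is virtually a closed surface group and $G\sim_2\Z^2$.
\end{theorem}

We recall some standard facts, see \cite[Ch.~13]{Geo}. If $G$ is $1$-ended and finitely presented, $k$ is a field and $\{U_j\}$ is a basis of neighborhoods of infinity in a $2$-model, then
\begin{equation}\label{low}
H^0(G;kG)=H^1(G;kG)=0,\qquad H^2(G;kG)\cong\varinjlim H^1(U_j;k).
\end{equation}
Moreover, $H^*(G';kG')\cong H^*(G;kG)$ as $G'$-modules whenever $G'\leq G$ has finite index.

The next lemma is due to Farrell \cite{Fa2} for groups of type $FP$; for $n=2$, compare \cite{Fa1,Bow}. We include a proof because we need it with no assumption on torsion or on cohomological dimension.

\begin{lemma}\label{farrell}
Let $k$ be a field and let $G$ be a group of type $FP_n$ with $H^i(G;kG)=0$ for $i<n$. If $G$ fixes a non-zero element of $H^n(G;kG)$, then $H^n(G;kG)\cong k$ and $H^m(G;kG)=0$ for $m>n$.
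\end{lemma}

\begin{proof}
Let $P_*\to k$ be a free $kG$-resolution with $P_0,\dots,P_n$ finitely generated. Regard $P^i=\Hom_G(P_i,kG)$ as a left module by means of the inversion of $G$, and put $Q=\coker(P^{n-1}\to P^n)$. By hypothesis,
\[
0\to P^0\to\cdots\to P^n\to Q\to 0
\]
is a free resolution. Its dual is $P_n\to\cdots\to P_0$, so $\Ext^n_G(Q,kG)\cong k$ and $\Ext^m_G(Q,kG)=0$ for $m>n$. Since $H^n(G;kG)\subset Q$, the fixed element $\xi$ defines a $G$-map $\iota:k\to Q$. It is enough to prove that
\[
\iota^*:\Ext^m_G(Q,kG)\longrightarrow\Ext^m_G(k,kG)=H^m(G;kG)
\]
is onto for $m\geq n$.

Choose a linear map $\lambda:Q\to k$ with $\lambda(\xi)=1$, and give tensor products over $k$ the diagonal action. The $G$-map $\pi:Q\otimes kG\to kG$, $\pi(q\otimes g)=\lambda(g^{-1}q)g$, is a left inverse of $\iota\otimes 1$. Represent $\eta\in\Ext^m_G(k,kG)$ by an $m$-fold extension and tensor it with $Q$, obtaining $Q\otimes\eta\in\Ext^m_G(Q,Q\otimes kG)$. The maps $\iota\otimes 1$ form a morphism from the first extension to the second, whence $\iota^*(Q\otimes\eta)=(\iota\otimes 1)_*\eta$. Therefore $\eta=\iota^*\pi_*(Q\otimes\eta)$.
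\end{proof}

\begin{corollary}\label{rank}
Let $G$ be $1$-ended and finitely presented. If $H^2(G;\Z_2G)$ is finite and non-zero, then it has order two and $G$ is virtually a closed surface group. In particular, if the fundamental pro-group of $G$ is pro-isomorphic to a constant free group of finite rank $r$, then $r\leq 1$.
\end{corollary}

\begin{proof}
A subgroup of finite index acts trivially on $H^2(G;\Z_2G)$, so Lemma \ref{farrell} gives $H^2(G;\Z_2G)\cong\Z_2$. By Bowditch's theorem \cite{Bow}, a finitely presented group for which $H^2(G;kG)$ is one-dimensional over some field $k$ is virtually a closed surface group. In the last statement, $H^2(G;\Z_2G)\cong\Z_2^r$ by \eqref{low}.
\end{proof}

The first step below is Wright's ratchet argument \cite{Wr}, run along a geodesic line instead of the powers of an element. The remaining steps replace the use of the $\Z$-action in \cite{GG}.

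\begin{proof}[Proof of Theorem \ref{mono}]
Let $Y$ be a simplicial $2$-model of $G$, and let $U_0\supset U_1\supset\cdots$ be a basis of connected neighborhoods of infinity whose complements are non-empty finite subcomplexes. After discarding initial terms, the hypothesis says that $K=Y-U_0$ has the following property:
\begin{itemize}
\item[$(*)$] for every compact $C\subset Y$ there is a compact $D\supset C\cup K$ such that every loop in $Y-D$ which is null-homotopic in $Y-K$ is null-homotopic in $Y-C$.
\end{itemize}
Let $S$ be a finite symmetric generating set of $G$. Apply $(*)$ to $C=\bigcup_{s\in S}sK$, taking $D$ to be a finite connected subcomplex. The Cayley graph of $G$ is infinite, locally finite and vertex-transitive, so it contains a geodesic line $(g_i)_{i\in\Z}$ with $g_0=1$. Put
\[
L_+=\bigcup_{i\geq 0}g_iD,\qquad L_-=\bigcup_{i\leq 0}g_iD.
\]
Consecutive translates $g_iD$ and $g_{i+1}D$ both contain $g_{i+1}K$, while $g_iD\cap g_jD=\emptyset$ when $|i-j|$ is large. Hence the tails $\bigcup_{\pm i\geq m}g_iD$ are connected and $L_+\cap L_-$ is compact. We may assume that $U_1$ lies in $V=Y-(L_+\cap L_-)$, and we take the base ray in $L_+$.

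\emph{Step 1. A loop missing $L_+$, or missing $L_-$, is null-homotopic in $Y-K$.}
Let $\alpha$ miss $L_+$. As $Y$ is simply connected, $\alpha$ is null-homotopic in $Y-g_iK$ for some $i>0$. Since $\alpha$ misses $g_iD$ and $g_{i-1}K\subset g_iC$, the translate of $(*)$ by $g_i$ shows that $\alpha$ is null-homotopic in $Y-g_{i-1}K$. We descend in this way to $i=0$. The case of $L_-$ is symmetric.

\emph{Step 2. A map to a graph.}
Let $\Theta$ be the graph with two vertices $v_-,v_+$, joined by one edge $\{O\}\times[-1,1]$ for each component $O$ of $Y-(L_+\cup L_-)$. Choose a continuous function $t:V\to[-1,1]$ equal to $\pm1$ on a neighborhood of $L_\pm\cap V$. Define $\theta:V\to\Theta$ by $\theta(x)=(O,t(x))$ for $x\in O$ and $\theta(x)=v_\pm$ for $x\in L_\pm\cap V$. This map is continuous, being locally constant near $L_\pm\cap V$.

We claim that a loop $\alpha$ in $V$ with $\theta\alpha$ null-homotopic is null-homotopic in $Y-K$. By Step 1, the universal cover of $Y-K$ has sections $\sigma_\pm$ over $Y-L_\pm$. On each $O$ we have $\sigma_+=\tau_O\sigma_-$ for a single deck transformation $\tau_O$. Use the $\tau_O$ as transition functions to glue trivial $\pi_1(Y-K)$-coverings of $\Theta-\{v_+\}$ and $\Theta-\{v_-\}$. Since $\theta^{-1}(\Theta-\{v_\pm\})\subset Y-L_\pm$, the resulting covering of $\Theta$ pulls back to the restriction to $V$ of the universal cover of $Y-K$. The claim follows.

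\emph{Step 3. The groups $J_j=\theta_*\pi_1(U_j)\leq\pi_1(\Theta,v_+)$ stabilize.}
For $j\geq1$, let $\Theta_j\subset\Theta$ be the union of the edges $O$ for which some path in $U_j$ runs from $L_+$ to $L_-$ with its interior in $O$. These graphs decrease with $j$. They are non-empty because $U_j$ is connected. We claim that for each $j$ there is $l\geq j$ with
\begin{equation}\label{sandwich}
\pi_1(\Theta_l)\leq J_j\leq\pi_1(\Theta_j).
\end{equation}

A based PL loop in $U_j$ is a finite product of paths, each of which lies in $L_+$, lies in $L_-$, or has its endpoints in $L_+\cup L_-$ and its interior in a single $O$. The $\theta$-image of such a path lies in a closed edge. It is therefore a null-homotopic loop unless the path joins $L_+$ to $L_-$, in which case it is homotopic to an edge of $\Theta_j$. This gives the second inclusion.

For the first one, choose tails $T_\pm\subset L_\pm$ contained in $U_j$, and then $l\geq j$ with $U_l\cap L_\pm\subset T_\pm$. Any two edges of $\Theta_l$ come from paths in $U_l$. These can be closed up inside $T_+\cup T_-$ to form a loop in $U_j$ based far out on the base ray. The $\theta$-images of such loops generate $\pi_1(\Theta_l)$, which proves \eqref{sandwich}.

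Now $H_1(U_j)$ is a quotient of $H_2(Y,U_j)$, which is finitely generated by excision. By \eqref{sandwich}, the subgroup $H_1(\Theta_l)$ of $H_1(\Theta)$ lies in the image of $H_1(U_j)$, so $\Theta_l$ is finite. Thus the sequence $\Theta_j$ is eventually constant. By \eqref{sandwich} again, $J_j$ is a fixed free group $\Phi$ of finite rank for all large $j$.

\emph{Step 4. Conclusion.}
The epimorphisms $\theta_*:\pi_1(U_j)\to\Phi$ commute with the bonding maps. Their kernels die in $Y-K$ by Step 2, and hence form a pro-trivial tower by $(*)$. So the fundamental pro-group of $G$ is pro-isomorphic to $\Phi$, and in particular it is semistable. By Corollary \ref{rank}, either $\Phi=1$, or $\Phi\cong\Z$ and $G$ is virtually a closed surface group. The proper $2$-equivalence class is then given by \cite[Prop.~2.9]{CLQR1}.
\end{proof}

\begin{remark}
It is asked in \cite[\S 2]{CLQR1} which simply connected $2$-complexes are proper $2$-equivalent to models of groups. Theorem \ref{mono} answers this for $1$-ended complexes with pro-monomorphic fundamental pro-group. In particular, the dyadic telescope considered there does not occur.
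\end{remark}

\section{The infinite ended case for groups of type $F_n$}\label{infinite}

We will use the following theorem of Papasoglu and Whyte \cite[Thm.~0.4]{PW}: two infinite ended finitely presented groups whose factors have the same set of quasi-isometry types are quasi-isometric. Thus an infinite ended group $G$ with factors $A_1,\dots,A_m$ is quasi-isometric to
\begin{equation}\label{normal}
\F_2*A_1*\cdots*A_m,
\end{equation}
and we may repeat factors, delete repetitions or raise the rank of the free part. If $G$ is of type $F_n$ then so are the $A_i$, since this property passes to quasi-isometric groups and to retracts. Let $\V_n(G)$ be the set of proper $n$-equivalence classes of those $A_i$ which are not $(n-1)$-connected at infinity. Recall that being $(n-1)$-connected at infinity depends only on the class \cite[\S 4]{CLQR1}.

\begin{theorem}\label{class}
Let $G$ and $H$ be infinite ended groups of type $F_n$, $n\geq2$. Then $G\sim_nH$ if and only if $\V_n(G)=\V_n(H)$.
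\end{theorem}

We need three lemmas. Given infinite complexes $P$ and $Q$, let $P\circledast Q$ denote any complex formed by disjoint copies of $P$ and $Q$ and additional edges, called \emph{bridges}, as follows. Each bridge joins a copy of $P$ to a copy of $Q$, each vertex lies on exactly one bridge, and collapsing the copies to points yields a tree. If $P$ and $Q$ are $n$-models of $A$ and $B$ with one orbit of vertices, then $A*B$ has an $n$-model of this form.

The first lemma adapts \cite[Prop.~3.3 and Lemma~3.4]{CLQR1} to complexes which need not carry a group action.

\begin{lemma}\label{glue}
If $P\sim_nP'$ and $Q\sim_nQ'$ are infinite complexes, then $P\circledast Q\sim_nP'\circledast Q'$.
\end{lemma}

\begin{proof}
Let $f:P\to P'$ be a proper $n$-equivalence with inverse $g$. We first show that there are a bijection $\beta:P^0\to(P')^0$, with one value prescribed at will, and a locally finite family of edge paths $p_a$ from $f(a)$ to $\beta(a)$.

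Exhaust the $1$-skeleton of $P'$ by finite graphs $\emptyset=C_0\subset C_1\subset\cdots$. For a vertex $x$, let $i(x)$ be the largest $i$ such that $x$ lies in an unbounded component of $(P')^1-C_i$, and call this component $U(x)$. Note that $i(x)\to\infty$ as $x\to\infty$. Match the prescribed pair, using any path, and then alternate two moves.
\begin{enumerate}[(1)]
\item Match the first unmatched vertex $a\in P^0$ with an unmatched vertex of $U(f(a))$.
\item Match the first unmatched vertex $x\in(P')^0$ with an unmatched $a$ such that $f(a)\in U(x)$. This is possible because $f$ is onto on ends.
\end{enumerate}
In both moves we take $p_a$ inside the component used. The resulting family is locally finite.

The same applies to $Q$ and $Q'$, for which we use the same letters. Match one copy of $P$ with one copy of $P'$ and choose $\beta$ for them. This matches the adjacent bridges, and hence the adjacent copies together with one vertex in each. Proceeding outwards along the trees, we match all copies, vertices and bridges.

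Define $F:P\circledast Q\to P'\circledast Q'$ to be $f$ on each copy, and to send a bridge $e$ from $a$ to $b$ to the path $p_a\,e'\,p_b^{-1}$, where $e'$ is the matching bridge. This map is proper. Let $h_a$ be the track from $gf(a)$ to $a$ of the given homotopy. The paths $q_a=(gp_a)^{-1}h_a$ run from $g\beta(a)$ to $a$ and form a locally finite family. Define $F_1$ in the opposite direction to be $g$ on each copy, with $F_1(e')=q_a\,e\,q_b^{-1}$.

The path $F_1F(e)$ reduces to $h_a\,e\,h_b^{-1}$ by cancellation. So the homotopies on the copies extend over $e\times I$ within the image of that path, and $F_1F$ is properly homotopic to the inclusion on the $(n-1)$-skeleton. The map $F_1$ has the same form as $F$, so the same construction gives a left inverse $F_2$ of $F_1$ in this sense. On the $(n-1)$-skeleton we then have $FF_1\simeq F_2F_1FF_1\simeq F_2F_1$, which is properly homotopic to the inclusion.
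\end{proof}

\begin{lemma}\label{ray}
Let $P$ be an infinite complex which is $(n-1)$-connected and $(n-1)$-connected at infinity. Then $P\sim_n[0,\infty)$. Consequently, $B*B\sim_n\F_2$ for every infinite group $B$ of type $F_n$ which is $(n-1)$-connected at infinity.
\end{lemma}

\begin{proof}
Take proper cellular maps $u:P\to[0,\infty)$ and $\omega:[0,\infty)\to P$. The linear homotopy from $u\omega$ to the identity is proper. By hypothesis, a locally finite family of singular spheres of dimension at most $n-1$ in $P$ bounds a locally finite family of singular balls. So a proper homotopy from $\omega u|P^{n-1}$ to the inclusion can be built one skeleton at a time.

By Lemma \ref{glue}, an $n$-model of $B*B$ is then proper $n$-equivalent to the complex $[0,\infty)\circledast[0,\infty)$ in which every bridge joins two vertices with the same integer coordinate. This is a subdivision of the trivalent tree, which is a model of $\F_2$.
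\end{proof}

The third lemma recovers a factor from the corresponding end. It will also be applied to $3$-manifolds.

\begin{definition}
Let $\varepsilon$ be an end of a complex $Y$. A subcomplex $Z$ is an \emph{$n$-core at $\varepsilon$} if $Y$ is the union of $Z$ and pairwise disjoint $(n-1)$-connected subcomplexes $B_i$, the \emph{branches}, such that each $B_i\cap Z$ is finite and $(n-1)$-connected, and $\varepsilon$ is the only end of $Y$ which lies in no branch.
\end{definition}

\begin{lemma}\label{core}
Let $f:Y\to Y'$ be a proper $n$-equivalence with $\dim Y\leq n$. Let $Z$ be an $n$-core at an end $\varepsilon$ of $Y$, and let $\varepsilon'=f(\varepsilon)$.
\begin{enumerate}[(a)]
\item If $Z'$ is an $n$-core at $\varepsilon'$, then $Z\sim_nZ'$.
\item If $\varepsilon'$ has arbitrarily small $(n-1)$-connected neighborhoods, then $Z$ is $(n-1)$-connected at infinity.
\end{enumerate}
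\end{lemma}

\begin{proof}
The connectivity assumptions give a cellular retraction $r:Z\cup Y^n\to Z$ with $r(B_i^n)\subset B_i\cap Z$. They also give a homotopy from the inclusion of $Y^{n-1}$ to $r|Y^{n-1}$ which is stationary on $Z^{n-1}$ and moves $B_i^{n-1}$ within $B_i$.

Say that a map from a complex to $Y$ \emph{tends to $\varepsilon$} if it takes every sequence going to infinity to a sequence converging to $\varepsilon$. A sequence converges to $\varepsilon$ precisely when it eventually leaves each compact set and each branch. It follows that the inclusion of $Z$ tends to $\varepsilon$. It also follows that, if $u$ tends to $\varepsilon$, then $ru$ is proper and the above homotopy from $u$ to $ru$ tends to $\varepsilon$, whenever they are defined. Finally, any proper homotopy of such a map $u$ tends to $\varepsilon$, and $fu$ tends to $\varepsilon'$. Let $g$ be an inverse of $f$.

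(a) The same remarks apply to $Z'$, with a retraction $r'$. The maps $r'f|Z$ and $rg|Z'$ are defined because $\dim Y\leq n$, and they are proper. We have proper homotopies
\[
rg\,r'f\simeq rgf\simeq r\ \text{ on }Z^{n-1},\qquad r'f\,rg\simeq r'fg\simeq r'\ \text{ on }(Z')^{n-1},
\]
and in each case the last map is the inclusion.

(b) Given a compact $C\subset Z$, choose a neighborhood $N$ of $\varepsilon$ with $r(N)\cap C=\emptyset$, and an $(n-1)$-connected neighborhood $N'$ of $\varepsilon'$ with $g(N')\subset N$. Let $\alpha$ be a cellular sphere of dimension at most $n-1$ in $Z$. If $\alpha$ is far enough out, then $f\alpha$ lies in $N'$ and $\alpha\simeq gf\alpha$ in $N$. So $\alpha$ is null-homotopic in $N$ and, after applying $r$, in $Z-C$.
\end{proof}

\begin{remark}\label{model}
Join finite complexes covered by $n$-models of $A_1,\dots,A_m$ to a figure eight, each by one edge. The universal cover $Y$ is an $n$-model of \eqref{normal}. It consists of copies of the models of the $A_i$, which we call \emph{pieces}, and of separating edges. Collapsing the pieces gives a tree.

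Each piece $Z$ is an $n$-core at an end, and its branches are attached at single vertices. The retraction $r$ identifies the fundamental pro-group of $Y$ at that end with the one of $Z$. Any other end of $Y$ comes from an end of the tree. It has a basis of neighborhoods each of which is cut off by one point, and is therefore a retract of $Y$ and $(n-1)$-connected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose $G\sim_nH$, and let $f:Y\to Y'$ be a proper $n$-equivalence between the corresponding complexes of Remark \ref{model}. Let $Z\subset Y$ be a piece which is not $(n-1)$-connected at infinity, with end $\varepsilon$. By Lemma \ref{core}(b), $f(\varepsilon)$ is the end of a piece $Z'\subset Y'$. By Lemma \ref{core}(a), $Z\sim_nZ'$. Hence $\V_n(G)\subset\V_n(H)$, and equality holds by symmetry.

Conversely, let $R_1,\dots,R_s$ be groups representing the elements of $\V_n(G)$. By Lemma \ref{glue}, an infinite free factor of \eqref{normal} may be replaced by a proper $n$-equivalent group. Write twice each factor $B$ which is $(n-1)$-connected at infinity, and replace $B*B$ by $\F_2$ using Lemma \ref{ray}. Replace each remaining factor by the appropriate $R_j$. Applying \cite{PW} once more, we get $G\sim_n\F_2*R_1*\cdots*R_s$. Thus the class of $G$ is determined by $\V_n(G)$.
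\end{proof}

\section{The case of properly $3$-realizable groups}\label{p3r}

A \emph{$PD_3$-group} is a group $A$ of type $FP$ such that $H^3(A;\Z A)\cong\Z$ and $H^i(A;\Z A)=0$ for $i\neq3$. We call it \emph{exotic} if it is not the fundamental group of a closed aspherical $3$-manifold. Wall's conjecture predicts that there are no exotic $PD_3$-groups, see \cite{Hi}.

\begin{theorem}\label{main}
Let $G$ be a weakly P3R group, with any number of ends, and let $M$ be an associated $3$-manifold. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $G$ is proper $2$-equivalent to one of the groups
\begin{gather*}
1,\qquad \Z,\qquad \Z^3,\qquad \Z^2,\qquad \F_2\times\Z,\\
\F_2,\qquad \Z^2*\Z,\qquad (\F_2\times\Z)*\Z,\qquad \Z^2*(\F_2\times\Z).
\end{gather*}
\item The fundamental pro-group of $G$ at each end is telescopic.
\item Each factor $A$ of $G$ satisfies at least one of the following conditions:
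\begin{enumerate}[(a)]
\item its fundamental pro-group is semistable;
\item its fundamental pro-group is pro-finitely generated;
\item its fundamental pro-group is pro-monomorphic;
\item all components of $\partial M$ are compact, and $A$ has a finite index subgroup of type $FP$ which is not an exotic $PD_3$-group.
\end{enumerate}
\end{enumerate}
The nine groups in (i) are P3R, and no two of them are proper $2$-equivalent.
\end{theorem}

Case (a) for a $1$-ended group gives \cite[Thm.~5.1]{CLQR1}. By Remark \ref{model}, we can also state the following consequence without mentioning a splitting.

\begin{corollary}
Let $G$ be a P3R group. Suppose that, at each end, its fundamental pro-group is semistable, pro-finitely generated or pro-monomorphic, where the alternative may vary with the end. Then all these pro-groups are telescopic, and $G$ is proper $2$-equivalent to exactly one of the nine groups above.
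\end{corollary}

The rest of the section contains the proof of Theorem \ref{main}. We use the loop and sphere theorems \cite{He}, as well as the Poincar\'e and geometrization conjectures proved by Perelman, see \cite{MT}. Note that associated manifolds are simply connected.

\subsection{Passing to the factors}

It is known that amalgams of P3R groups over finite groups are P3R \cite{CLQRe}. We need a result in the opposite direction.

\begin{proposition}\label{factor}
Every factor $A$ of a weakly P3R group $G$ is weakly P3R. If $G$ has an associated manifold all of whose boundary components are compact, then so does $A$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite ended. If $A$ is simply connected at infinity, then $\R^3$ is associated to $A$ by Lemma \ref{ray}, so we assume that it is not. Let $Y$ be as in Remark \ref{model} with $n=2$, and let $Z$ be a piece corresponding to $A$, with end $\varepsilon$ and branches $B_1,B_2,\dots$. Let $f:Y\to M$ be a proper $2$-equivalence with inverse $g$, and use it to identify the two spaces of ends. We will find a submanifold of $M$ which is a $2$-core at $\varepsilon$.

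By a \emph{wall} we mean a $2$-sphere in the interior of $M$ or a properly embedded disk. A wall separates $M$ into two simply connected sides. We say that a compact properly embedded surface \emph{cuts off} an end $\delta\neq\varepsilon$ if a proper line from $\delta$ to $\varepsilon$ has odd intersection number with it. Since $M$ is simply connected, this parity does not depend on the line. It depends only on the class of the surface in $H_2(M,\partial M;\Z_2)$, and it is additive. In particular, if a surface cuts off $\delta$ then so does one of its components.

\emph{Step 1. There is a locally finite family of walls which cuts off every end other than $\varepsilon$.}
Let $m_i$ be the midpoint of the edge by which $B_i$ is attached to $Z$. Properly homotope $g$ to a map $g'$ transverse to all the $m_i$. The sets $S_i=(g')^{-1}(m_i)$ form a locally finite family of compact two-sided surfaces, and $S_i$ cuts off every end of $B_i$.

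Given a compact set $K\subset M$, every loop $\alpha$ far enough out in $M$ is homotopic to $fg'\alpha$ in $M-K$. If $\alpha$ lies in $S_i$, then $fg'\alpha$ is constant. Hence we may choose compact sets $K_i\subset M-S_i$, possibly empty, such that all loops in $S_i$ are null-homotopic in $M-K_i$, and such that every compact set lies in $K_i$ for all large $i$.

By the loop theorem, $S_i$ can be compressed in $M-K_i$ until its components are $\pi_1$-injective in $M-K_i$. Their loops are still null-homotopic there, so these components are walls. Compression preserves the homology class. The walls obtained from all the $S_i$ form the required family.

\emph{Step 2. The walls can be taken disjoint.}
Let $\mathcal S$ be a locally finite family of disjoint walls, and let $W$ be a wall transverse to them. Do surgery along an intersection circle which is innermost on $W$ or, if there are no circles, along an outermost arc. This replaces a member of $\mathcal S$ by two walls having the same total homology class. After finitely many such operations, all in a given neighborhood of $W$, the family is disjoint from $W$. Its members are still pairwise disjoint, and every end which was cut off before is still cut off.

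Each wall from Step 1 meets finitely many others. So the walls can be divided into finite sets $\mathcal B_1,\mathcal B_2,\dots$ such that members of $\mathcal B_i$ and $\mathcal B_j$ are disjoint if $|i-j|\geq2$. Indeed, let $\mathcal B_{i+1}$ consist of the first unused wall and all unused walls which meet a member of $\mathcal B_i$. Applying the surgery above to one wall at a time, we make each $\mathcal B_i$ a disjoint family. We do this in a neighborhood of its union small enough to preserve the previous condition and local finiteness.

Now the walls of odd index form a disjoint family, and so do those of even index. Choose a locally finite family of disjoint thin neighborhoods of the even walls, and do surgery on the odd family along each even wall inside its neighborhood. An odd wall meets finitely many even walls, and its surgeries create no new intersections with even walls. So it is altered finitely many times. The resulting walls, together with the even ones, are as required.

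\emph{Step 3. The core.}
Consider the tree dual to this disjoint family, and direct each edge towards the side containing $\varepsilon$. Suppose there is an infinite directed path. The $\varepsilon$-sides of its walls are nested and simply connected, and by local finiteness they form a basis of neighborhoods of $\varepsilon$. By Lemma \ref{core}(b), $A$ is then simply connected at infinity, contrary to our assumption.

So some vertex has no outgoing edge. It corresponds to a submanifold $M'\subset M$ which lies on the $\varepsilon$-side of each of its frontier walls. The opposite sides of those walls are disjoint and simply connected. They contain all the remaining walls and all ends other than $\varepsilon$. Therefore, after subdivision, $M'$ is a $2$-core at $\varepsilon$, and $Z\sim_2M'$ by Lemma \ref{core}(a).

Finally, a component of $\partial M'$ is either a spherical wall, or a subsurface of a component of $\partial M$ capped off by disks. This proves the last assertion.
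\end{proof}

\subsection{Manifolds without boundary planes}

Let $M$ be a $1$-ended simply connected $3$-manifold. Its boundary consists of spheres and planes, and the spheres generate $\pi_2(M)$ \cite[Prop.~5.4]{CLQR1}. Capping them off with balls gives a contractible manifold $M^\bullet$ with the same fundamental pro-group. We now consider the case in which there are no planes, that is, boundary number $0$ in the language of \cite{CLQR1}. No condition at infinity is imposed.

\begin{theorem}\label{closed}
Let $A$ be a $1$-ended weakly P3R group having an associated manifold $M$ without boundary planes. Then either $A\sim_2\Z^3$, or all of the following hold.
\begin{enumerate}[(a)]
\item For every field $k$, we have $H^i(A;kA)=0$ for $i\leq2$, and a subgroup of index at most two fixes a non-zero element of $H^3(A;kA)$.
\item If $A$ is of type $FP_3$, then for every field $k$ we have $H^3(A;kA)\cong k$ and $H^i(A;kA)=0$ for $i\neq3$.
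\item Every finite index subgroup of $A$ of type $FP$ is an exotic $PD_3$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is simply connected at infinity then $A\sim_2\Z^3$, so assume that it is not. Exhaust the contractible open manifold $W=M^\bullet$ by compact connected submanifolds $C_j$ with connected complements $V_j$. The complement of a PL ball in $W$ is simply connected, so we may assume that $C_0$ lies in no such ball.

Any PL sphere in $V_j$ bounds a ball in $W$. This ball cannot contain $C_j$, and hence it lies in $V_j$. By the sphere theorem, the open manifold $V_j$ is aspherical. Duality gives
\[
H_i(V_j)\cong H_{i+1}(W,V_j)\cong H^{2-i}(C_j),\qquad i=1,2.
\]
Thus the groups $H_2(V_j)$ are infinite cyclic, with isomorphisms as bonding maps. The groups $H_1(V_j)$ form a pro-trivial tower, because each $C_j$ is null-homotopic in a later one. Letting $R$ denote $\Z$ or a field, we obtain
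\begin{equation}\label{limits}
\varinjlim H^1(\pi_1(V_j);R)=0,\qquad \varinjlim H^2(\pi_1(V_j);R)\cong R,
\end{equation}
naturally in $R$. These limits depend only on the fundamental pro-group.

Let $Y$ be a simplicial $2$-model of $A$, with a basis of connected neighborhoods of infinity $U_j$. By Hopf's theorem, $H^2(\pi_1(U_j);R)$ is the subgroup of $H^2(U_j;R)$ formed by the classes which vanish on all singular $2$-spheres. Hence
\[
\mathcal H_R=\varinjlim H^2(\pi_1(U_j);R)\ \subset\ \varinjlim H^2(U_j;R)
\]
is an $A$-invariant submodule. By \eqref{limits}, $\mathcal H_\Z$ is infinite cyclic, and its generator maps to a basis of $\mathcal H_R$ for each $R$. In particular, $A$ acts on $\mathcal H_R$ by signs.

We claim that there is an injection of $A$-modules $\mathcal H_R\to H^3(A;RA)$, natural in $R$. Let $C_*(Y)$ be the simplicial chain complex with coefficients in $R$, and let $Z_2(Y)$ be its module of $2$-cycles. The sequence
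\[
0\to Z_2(Y)\to C_2(Y)\to C_1(Y)\to C_0(Y)\to R\to0
\]
is exact and splits over $R$. Therefore
\[
H^3(A;RA)=\coker\bigl(\Hom_A(C_2(Y),RA)\to\Hom_A(Z_2(Y),RA)\bigr).
\]
For any $RA$-module $N$, taking the coefficient of $1$ identifies $\Hom_A(N,RA)$ with the set of $R$-linear maps $u:N\to R$ such that, for each $z\in N$, we have $u(az)=0$ for all but finitely many $a\in A$. For $N=C_2(Y)$, these are the finitely supported cochains.

Since $\dim Y=2$, the module $\varinjlim H^2(U_j;R)$ is the quotient of the module of all $2$-cochains by the coboundaries and the finitely supported cochains. Let $u$ be a cochain representing an element of $\mathcal H_R$. It vanishes on all singular spheres outside some compact set. As $Y$ is simply connected, $Z_2(Y)$ is spanned by singular spheres, and all but finitely many translates of a given sphere lie outside that compact set. So $u|Z_2(Y)$ defines an element of $\Hom_A(Z_2(Y),RA)$.

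The class of this element in $H^3(A;RA)$ is zero exactly when $u-c$ vanishes on $Z_2(Y)$ for some finitely supported $c$. This means that $u-c$ is a coboundary, that is, that $u$ represents zero in $\mathcal H_R$. The claim is proved.

Statement (a) follows from the claim, \eqref{low} and \eqref{limits}. Statement (b) follows from (a) and Lemma \ref{farrell}.

For (c), note that $M$ is associated to every finite index subgroup, so we may assume that $A$ itself is of type $FP$. Let $P^*$ be the $\Z A$-dual of a finite projective resolution of $\Z$. It is a complex of free abelian groups, and $H^*(P^*\otimes k)=H^*(A;kA)$. By the claim and (b), there is a cocycle $\xi\in P^3$ whose class spans $H^*(P^*\otimes k)$ for every field $k$.

Regard $\xi$ as a chain map from $\Z$, placed in degree $3$, to $P^*$. Its mapping cone becomes acyclic after tensoring with $\Q$ or with any $\Z_p$. So the cohomology of the cone is a torsion group on which every prime acts bijectively, and hence it is zero. Thus $A$ is a $PD_3$-group. By geometrization, a closed aspherical $3$-manifold is covered by $\R^3$, and its group is simply connected at infinity. Therefore $A$ is exotic.
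\end{proof}

\subsection{Proof of Theorem \ref{main}}

For conditions (a) and (b) we rely on the following known result. Part (1) is due to Brin and Thickstun \cite{BT}, and part (2) to Tucker \cite{Tu}. For the form used here, which incorporates the Poincar\'e conjecture, see \cite[\S5.1]{CLQR1} and \cite[\S2.1]{FLR}.

\begin{theorem}\label{tame}
Let $N$ be a contractible $1$-ended $3$-manifold. Assume that either
\begin{enumerate}[(1)]
\item $N$ is semistable at infinity, or
\item each component of the complement of each compact subpolyhedron of $N$ has finitely generated fundamental group.
\end{enumerate}
Then $N$ is homeomorphic to a $3$-ball minus a closed subset of its boundary, and its fundamental pro-group is telescopic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The nine groups are fundamental groups of compact $3$-manifolds, and hence they are P3R. The five finite ended ones are distinguished by their number of ends and their fundamental pro-groups, which are telescopic \cite[Thm.~5.1]{CLQR1}. The four infinite ended ones realize, as $\V_2$, the four subsets of $\{[\Z^2],[\F_2\times\Z]\}$. So they are distinguished by Theorem \ref{class}.

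Remark \ref{model} shows that the non-trivial fundamental pro-groups of a group, at its various ends, are those of its factors. This gives (i)$\Rightarrow$(ii), and also (ii)$\Rightarrow$(iii), with every factor satisfying (a).

Assume (iii), and let $A$ be a factor. We show that $A$ is proper $2$-equivalent to $\Z^3$, $\Z^2$ or $\F_2\times\Z$. In case (c), this follows from Theorem \ref{mono}. In case (d), it follows from Proposition \ref{factor} and Theorem \ref{closed}.

In cases (a) and (b), let $M'$ be a manifold associated to $A$, given by Proposition \ref{factor}, and put $N=(M')^\bullet$. In case (a), $N$ satisfies (1) of Theorem \ref{tame}. In case (b), it satisfies (2). Indeed, only the unbounded component $U$ of the complement of a compact subpolyhedron needs checking. There is a connected polyhedral neighborhood of infinity whose fundamental group maps into a finitely generated subgroup of $\pi_1(U)$. By van Kampen's theorem, $\pi_1(U)$ is generated by that subgroup and finitely many further elements.

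So in both cases $A$ has telescopic fundamental pro-group. If the ranks in the telescopic tower are bounded, it is pro-isomorphic to a constant free group, which has rank $0$ or $1$ by Corollary \ref{rank}. (The corresponding step in \cite[Cor.~5.11]{CLQR1} uses an element of infinite order.) All telescopic towers of unbounded rank are pro-isomorphic to the fundamental pro-group of $\F_2\times\Z$, see the proof of \cite[Thm.~5.1]{CLQR1}. Our assertion about $A$ now follows from \cite[Prop.~2.9]{CLQR1}.

If $G$ has $0$ or $2$ ends, then $G\sim_2 1$ or $G\sim_2\Z$. If $G$ is $1$-ended, then it is its own factor and we are done. Otherwise $\V_2(G)\subset\{[\Z^2],[\F_2\times\Z]\}$, and Theorem \ref{class} gives (i).
\end{proof}

\section{What remains of the conjecture}\label{left}

By Theorem \ref{main}, the conjecture of \cite{FLR} amounts to saying that every P3R group lies in one of the nine classes. We have not been able to prove or disprove this. The results above restrict a possible counterexample as follows.

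\begin{corollary}
Let $G$ be a P3R group which lies in none of the nine classes. Then $G$ has a weakly P3R factor $A$ whose fundamental pro-group is neither semistable, nor pro-finitely generated, nor pro-monomorphic. Every manifold associated to $A$ has $0$, $1$ or infinitely many boundary planes. If one of them has no planes and $A$ is virtually of type $FP$, then $A$ is virtually an exotic $PD_3$-group.
\end{corollary}

\begin{proof}
Theorem \ref{main} provides a factor $A$ which fails (a), (b) and (c), and $A$ is weakly P3R by Proposition \ref{factor}. Suppose that an associated manifold $M$ has $p$ boundary planes, with $2\leq p<\infty$. By \eqref{low} and duality,
\[
H^2(A;\Z_2A)\cong H^2_c(M^\bullet;\Z_2)\cong H_1(M^\bullet,\partial M^\bullet;\Z_2)\cong\Z_2^{\,p-1}.
\]
By Corollary \ref{rank}, $A$ is then virtually a closed surface group and hence semistable, a contradiction. The last statement is Theorem \ref{closed}(c).
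\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow} B.~H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. 576 (2004), 11--62.

\bibitem{BT} M.~G. Brin and T.~L. Thickstun, \emph{$3$-manifolds which are end $1$-movable}, Mem. Amer. Math. Soc. 81 (1989), no.~411.

\bibitem{CLQRe} M. C\'ardenas, F.~F. Lasheras, A. Quintero and D. Repov\v{s}, \emph{Amalgamated products and properly $3$-realizable groups}, J. Pure Appl. Algebra 208 (2007), 293--296.

\bibitem{CLQR1} M. C\'ardenas, F.~F. Lasheras, A. Quintero and R. Roy, \emph{A topological equivalence relation for finitely presented groups}, J. Pure Appl. Algebra 224 (2020), 106300; arXiv:2002.01209.

\bibitem{CLQR2} M. C\'ardenas, F.~F. Lasheras, A. Quintero and R. Roy, \emph{Proper $2$-equivalences between infinite ended finitely presented groups}, Algebr. Geom. Topol. 23 (2023), 1--11.

\bibitem{Dun} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

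\bibitem{Fa1} F.~T. Farrell, \emph{The second cohomology group of $G$ with $Z_2G$ coefficients}, Topology 13 (1974), 313--326.

\bibitem{Fa2} F.~T. Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. 50 (1975), 187--195.

\bibitem{FLR} L. Funar, F.~F. Lasheras and D. Repov\v{s}, \emph{Groups which are not properly $3$-realizable}, Rev. Mat. Iberoam. 28 (2012), 401--414.

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{GG} R. Geoghegan and C.~R. Guilbault, \emph{Topological properties of spaces admitting free group actions}, J. Topol. 5 (2012), 249--275; arXiv:1005.2766.

\bibitem{He} J. Hempel, \emph{$3$-manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{Hi} J.~A. Hillman, \emph{Poincar\'e duality in dimension $3$}, second edition, The Open Book Series 3, Mathematical Sciences Publishers, 2024.

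\bibitem{Mi} M. Mihalik, \emph{A manual for ends, semistability and simple connectivity at infinity for groups and spaces}, arXiv:2507.17060.

\bibitem{MT} J. Morgan and G. Tian, \emph{The geometrization conjecture}, Clay Mathematics Monographs 5, Amer. Math. Soc., 2014.

\bibitem{OAI} OpenAI, \emph{An infinite finitely presented periodic group}, preprint, September 2026, github.com/openai/math.

\bibitem{PW} P. Papasoglu and K. Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002), 133--144.

\bibitem{Tu} T.~W. Tucker, \emph{Non-compact $3$-manifolds and the missing-boundary problem}, Topology 13 (1974), 267--273.

\bibitem{Wr} D.~G. Wright, \emph{Contractible open manifolds which are not covering spaces}, Topology 31 (1992), 281--291.

\end{thebibliography}

\end{document}
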